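\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\toba}{{\mathfrak B}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\GK}{\operatorname{GKdim}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\begin{document}

\title[The characterization of quantum groups]
{A short proof of the Andruskiewitsch--Schneider characterization of
quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the classification of pointed Hopf domains of
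finite Gelfand-Kirillov dimension with finitely generated abelian group and
positive infinitesimal braiding. Finiteness of the Cartan matrix, the Serre
presentation and generation in degree one all follow from one count of words
in the quantum shuffle algebra.
\end{abstract}
\maketitle

\section*{Introduction}

Andruskiewitsch and Schneider \cite{AS} found an intrinsic description of a
family of Hopf algebras $U(\D)$ that contains the quantized enveloping
algebras with positive parameter. Consider a complex pointed Hopf algebra
with finitely generated abelian group and positive infinitesimal braiding.
Their main result \cite[Theorem 5.2]{AS} says that it is a domain of finite
Gelfand-Kirillov dimension exactly when it is one of the $U(\D)$. We reprove
this as Theorem \ref{main}.

Most of the difficulty lies in three statements about a positive braided
vector space $V$ and its Nichols algebra $\toba(V)$:
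\begin{itemize}
\item if $\GK\toba(V)<\infty$, then $V$ is of finite Cartan type;
\item in finite Cartan type, $\toba(V)$ is a domain of polynomial growth,
defined by the quantum Serre relations;
\item a coradically graded braided Hopf algebra of finite Gelfand-Kirillov
dimension with primitive part $V$ equals $\toba(V)$.
\end{itemize}
In \cite{AS} the first is obtained, following Rosso \cite{Ro}, from Lusztig's
braid group action and the orthogonality of PBW elements \cite{L}, by
specialization from $\mathbb Q(v)$. The second is taken from the structure
theory of $U_q^+(\mathfrak g)$, and the third is deduced from the other two.
Andruskiewitsch and Angiono \cite{AA} extended the theorem to generic
braidings. They obtain the first statement from Kharchenko's PBW theorem
\cite{Kh} and Heckenberger's reflections \cite{H}, and keep the rest of the
argument. The book \cite{HS} develops the subject from the reflection theory
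of Nichols algebras.

\medbreak
Here the three statements are proved together, in Theorem \ref{rigid} and its
corollaries. We consider any graded subalgebra of the quantum shuffle algebra
that contains $V$ and is stable under erasing first and last letters. Its
Hilbert series is a product over Lyndon words. Under a mild condition, a rank
one computation shows that the Weyl group permutes the factors. Polynomial
growth then forces finite type, and in finite type \emph{all these
subalgebras have the same Hilbert series}. It remains to compare $\toba(V)$
with the diagram of the given Hopf algebra, and with the dual of the algebra
defined by the Serre relations.

Only dimensions are reflected, never algebras. We need no braid group action,
root vectors, Weyl groupoid or twisting, and no theorem about
$U_q(\mathfrak g)$. Apart from the general facts recalled in Section
\ref{prelim}, we quote Radford's theorem on ordinary shuffles and the diamond
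lemma.

\medbreak
Several ingredients are borrowed. Good words are due to Lalonde and Ram
\cite{LR} and, in the quantum case, to Rosso. Section \ref{words} adapts the
treatment of Leclerc \cite{Le} and is dual to a part of \cite{Kh}. Lemma
\ref{growth} is a form of \cite[Lemma 19]{Ro}. The kernel of a skew
derivation is used for reflections in \cite[Chapter 38]{L} and \cite{H}, and
reading the reflected roots from Hilbert series goes back to \cite{H}, see
also \cite{AA}. Deducing a presentation from Weyl group symmetry is the idea
of Serre's proof of his theorem \cite{Se}. The lifting argument in Section
\ref{classification} is essentially that of \cite{AS}. The simplification
comes from establishing the symmetry for all the above subalgebras at once.

\medbreak
Section \ref{prelim} fixes notation. Section \ref{words} counts words, and
Section \ref{cartan} proves the three statements. Section \ref{family} finds
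a basis of $U(\D)$. The main theorem is proved in Section
\ref{classification}, which ends with the changes needed for generic
braidings.

\section{Preliminaries}\label{prelim}

\subsection*{Notation}
The ground field is $\C$, and $0\in\N$. We write
$(n)_q=1+q+\dots+q^{n-1}$, and $\binom nk_q$ for the Gaussian binomial
coefficients. For a group-like element $g$ of a Hopf algebra $A$, let
$\Pc_g(A)=\{a\in A:\Delta a=a\otimes1+g\otimes a\}$. Let
$\alpha_1,\dots,\alpha_\theta$ be the standard basis of $\Z^\theta$, and
$t^\beta=\prod t_i^{\beta_i}$. The Hilbert series of an $\N^\theta$-graded
space is $H_R=\sum\dim R_\beta\,t^\beta$, and $R(n)$ is the component of
total degree $n$. We say that $R$ has \emph{polynomial growth} if
$\dim R(n)$ is bounded by a polynomial in $n$.

\subsection*{Braided vector spaces}
Throughout, $V$ has a finite basis $x_1,\dots,x_\theta$ and a braiding
$c(x_i\otimes x_j)=q_{ij}\,x_j\otimes x_i$ with $q_{ij}\neq0$. As in
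\cite{AS}, it is \emph{generic} if no $q_{ii}$ is a root of $1$, and
\emph{positive} if moreover all $q_{ii}$ are positive real numbers. Let $\bq$
be the bicharacter of $\Z^\theta$ with $\bq(\alpha_i,\alpha_j)=q_{ij}$.

A generic $V$ is of \emph{Cartan type} if $q_{ij}q_{ji}=q_{ii}^{a_{ij}}$ for
all $i,j$, with integers $a_{ii}=2$ and $a_{ij}\le0$ for $i\ne j$. Then
$(a_{ij})$ is a generalized Cartan matrix. Its Weyl group
$W\subset GL_\theta(\Z)$ is generated by the reflections
$s_i\beta=\beta-(\sum_ja_{ij}\beta_j)\alpha_i$. Put
$\Phi=W\{\alpha_1,\dots,\alpha_\theta\}$ and $\Phi^+=\Phi\cap\N^\theta$. The
matrix is of \emph{finite type} if
$a_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ for some Euclidean scalar
product on $\mathbb R^\theta$. This holds if and only if $\Phi$ is finite.
Indeed, if $\Phi$ is finite then so is $W$, and any invariant scalar product
will do; conversely, $\Phi$ is a bounded set of lattice points.

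If $V$ is positive and of Cartan type, then
\begin{equation}\label{pos}
\bq(\beta,\beta)=\prod_iq_{ii}^{\beta_i^2}
\prod_{i<j}q_{ii}^{a_{ij}\beta_i\beta_j}>0
\qquad\text{for all }\beta\in\Z^\theta .
\end{equation}

The tensor algebra $T(V)$ is an $\N^\theta$-graded braided Hopf algebra in
which the $x_i$ are primitive. For $i\neq j$ put $y_0=x_j$ and
$y_{n+1}=x_iy_n-q_{ii}^nq_{ij}y_nx_i$. Induction on $n$ gives
\[
\Delta y_n=y_n\otimes1+\sum_{k=0}^n\binom nk_{q_{ii}}
\prod_{l=k}^{n-1}(1-q_{ii}^lq_{ij}q_{ji})\;x_i^{n-k}\otimes y_k .
\]
In Cartan type, the \emph{Serre element} $S_{ij}:=y_{1-a_{ij}}$ is therefore
primitive.

\subsection*{Quantum shuffles}
The quantum shuffle algebra $\Sh(V)$ \cite{Ro} has as a basis the words in
the letters $1,\dots,\theta$. The letter $i$ has degree $\alpha_i$ and is
identified with $x_i$. The product $u*v$ is the sum over all shuffles of $u$
and $v$, with a factor $q_{ij}$ each time a letter $i$ of $u$ is placed after
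a letter $j$ of $v$. With deconcatenation as coproduct, $\Sh(V)$ is a braided
Hopf algebra whose space of primitive elements is $V$. The \emph{Nichols
algebra} $\toba(V)$ is the subalgebra generated by $V$. In Cartan type the
$S_{ij}$ vanish in $\toba(V)$, being primitive of length at least $2$.

Let $L_i$ erase an initial letter $i$, and let $D_i$ erase a final letter
$i$; each kills the words on which it cannot act. These operators commute,
and for homogeneous $f,h$,
\begin{equation}\label{leibniz}
\begin{aligned}
L_i(f*h)&=L_if*h+\bq(\deg f,\alpha_i)\,f*L_ih,\\
D_i(f*h)&=f*D_ih+\bq(\alpha_i,\deg h)\,D_if*h .
\end{aligned}
\end{equation}

\subsection*{The lifting method}
Let $A$ be a pointed Hopf algebra with abelian group $\Gamma=G(A)$, and let
$\gr A$ be the graded Hopf algebra of its coradical filtration. We use the
following general facts; see \cite{AS2,HS,M}.
\begin{enumerate}
\item[(F1)] $\gr A=R\#\C\Gamma$, where the \emph{diagram}
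$R=\bigoplus R(n)$ is a graded Hopf algebra in Yetter-Drinfeld modules over
$\Gamma$, with $R(0)=\C$ and space of primitive elements $V:=R(1)$. The
\emph{infinitesimal braiding} is $c(v\otimes w)=g\cdot w\otimes v$ for
$v\in V_g$.
\item[(F2)] The maps $R(n)\to V^{\otimes n}$ given by iterated
comultiplication embed $R$ in $\Sh(V)$ as a subalgebra and subcoalgebra.
\item[(F3)] (Taft--Wilson \cite[5.4.1]{M}.) Passing to $\gr A$ gives
isomorphisms of $\Gamma$-modules $\Pc_g(A)/\C(1-g)\simeq V_g$, where $\Gamma$
acts on $A$ by conjugation.
\item[(F4)] $\GK R\le\GK\gr A\le\GK A$, see \cite[6.5]{KL}.
\end{enumerate}

\section{Good words}\label{words}

\begin{defi}
A subalgebra $R\subset\Sh(V)$ is \emph{admissible} if it is
$\N^\theta$-graded, contains $V$, and is stable under all $L_i$ and $D_i$.
\end{defi}

By \eqref{leibniz}, $\toba(V)$ is admissible.

Choose any total order on the letters and order the words lexicographically.
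The \emph{leading word} of a nonzero homogeneous element is the largest word
occurring in it. A \emph{Lyndon word} is a nonempty word that is smaller than
all its proper nonempty suffixes, for instance $i^nj$ with $i<j$. Every word
$u$ is uniquely a non-increasing concatenation
$u=\prod_\ell\ell^{\,u_\ell}$ of Lyndon words. Radford's theorem \cite{Ra},
\cite[Theorem 6.1]{Re} states that, for the ordinary shuffle product $\circ$
(all $q_{ij}=1$), the product of the Lyndon factors of $u$, divided by
$\prod u_\ell!$, has the form
\[
P_u=u+\text{a linear combination of smaller words}.
\]
Put $u\vee v=\prod_\ell\ell^{\,u_\ell+v_\ell}$ and
$q_\ell=\bq(\deg\ell,\deg\ell)$.

\begin{lema}\label{leading}
Let $f,h\in\Sh(V)$ be homogeneous with leading words $u,v$. No word larger
than $u\vee v$ occurs in $f*h$, and the coefficient of $u\vee v$ is a nonzero
multiple of $\prod_\ell\binom{u_\ell+v_\ell}{u_\ell}_{q_\ell}$.
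\end{lema}

\begin{proof}
Replacing $u$ or $v$ by a smaller word of the same length strictly decreases
the result of each individual shuffle. So it suffices to show that $u\vee v$
is the largest shuffle of $u$ and $v$, and to find its coefficient in $u*v$.

By the same observation, $u\circ v$ has the same leading term as
$P_u\circ P_v=b\,P_{u\vee v}$, where
$b=\prod_\ell\binom{u_\ell+v_\ell}{u_\ell}$. Thus the largest shuffle is
$u\vee v$, and exactly $b$ shuffles produce it. We obtain $b$ such shuffles
by keeping the Lyndon factors of $u$ and $v$ intact and merging them in
non-increasing order, so there are no others. The crossings of unequal
factors are the same in all of them and contribute a nonzero scalar. The
crossings of the factors equal to $\ell$ contribute, after summation,
$\binom{u_\ell+v_\ell}{u_\ell}_{q_\ell}$.
\end{proof}

Let $R$ be admissible. A word is \emph{good} if it is the leading word of a
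homogeneous element of $R$. By Gaussian elimination, $\dim R_\beta$ is the
number of good words of degree $\beta$.

\begin{lema}\label{good}
{\rm(a)} Every factor of a good word is good.

{\rm(b)} A word $u$ is good if and only if all the words $\ell^{\,u_\ell}$
are good.

{\rm(c)} If $V$ is positive and of Cartan type, then $\Sh(V)$ is a domain,
the good words are the non-increasing concatenations of good Lyndon words,
and
\begin{equation}\label{product}
H_R=\prod_{0\ne\beta\in\N^\theta}(1-t^\beta)^{-m(\beta)},
\end{equation}
where $m(\beta)$ is the number of good Lyndon words of degree $\beta$.
\end{lema}

\begin{proof}
If $f$ has leading word $iw$, then $L_if$ has leading word $w$; likewise for
$wi$ and $D_i$. This proves (a). By Lemma \ref{leading}, $u\vee v$ is good
whenever $u$ and $v$ are good and have no common Lyndon factor. Together with
(a), this gives (b). In (c), all $q_\ell$ are positive by \eqref{pos}, so the
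coefficient in Lemma \ref{leading} never vanishes. Hence products of nonzero
homogeneous elements are nonzero, and the good words are closed under $\vee$.
The claims follow.
\end{proof}

\section{Nichols algebras of Cartan type}\label{cartan}

Call an admissible algebra $R$ \emph{integrable} if for all $i\ne j$ there is
an $n$ such that the word $i^nj$ does not belong to $R$.

\begin{lema}\label{growth}
An admissible algebra of polynomial growth is integrable.
\end{lema}

\begin{proof}
Suppose that $i^nj\in R$ for all $n$, and order the letters so that $i<j$.
Then all $i^nj$ are good Lyndon words. By Lemma \ref{good} (b), the subsets
of $\{ij,i^2j,\dots,i^nj\}$ give $2^n$ good words of length at most
$(n+1)^2$. This excludes polynomial growth.
\end{proof}

The next lemma is the main step. Its last part is the usual symmetry of the
weights of a finite-dimensional $U_q(\mathfrak{sl}_2)$-module.

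\begin{lema}\label{reflection}
Let $V$ be generic and $R$ integrable. Then $V$ is of Cartan type. For each
$i$, the series $(1-t_i)H_R$ lies in $\Z[t_i][[t_j:j\ne i]]$, is congruent to
$1$ modulo the $t_j$, $j\neq i$, and is invariant under
$t^\beta\mapsto t^{s_i\beta}$.
\end{lema}

\begin{proof}
Fix $i$ and write $q=q_{ii}$, $L=L_i$, $D=D_i$ and $K=R\cap\ker D$. Thus $K$
consists of the elements of $R$ in which no word ends in $i$.

\medbreak
{\it Step I. $H_K=(1-t_i)H_R$.} We have to show that $D:R\to R$ is onto. Let
$Xf=f*x_i$. By \eqref{leibniz}, $DX=1+qXD$, so
$D^kX=(k)_qD^{k-1}+q^kXD^k$. If $D^kf=0$ with $k\geq1$, then
$f-(k)_q^{-1}DXf$ is killed by $D^{k-1}$. Induction on $k$ gives $f\in DR$.

\medbreak
{\it Step II. For $\beta\in\N^\theta$ with $\beta_i=0$, the space
$M=\bigoplus_nM_n$, $M_n=K_{\beta+n\alpha_i}$, is finite-dimensional.} Make
$i$ the smallest letter. Then $i^nj$ is the smallest word of its degree, so
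it is good only if it belongs to $R$. By integrability and Lemma \ref{good}
(a), there is an $N$ such that no good word has a factor $i^Nj$ with
$j\ne i$. The leading word of a nonzero element of $M_n$ is good and does not
end in $i$. Hence all its runs of $i$ are shorter than $N$ and are followed
by another letter, and $n\le N\sum_j\beta_j$. For $\beta=0$ we get $M=\C$.

\medbreak
{\it Step III. The symmetry.} For $f$ of degree $\gamma$ put
$Ef=x_i*f-\bq(\alpha_i,\gamma)f*x_i$. From \eqref{leibniz},
\begin{align*}
DEf&=x_i*Df-q\,\bq(\alpha_i,\gamma)\,Df*x_i,\\
LEf&=q\,ELf+\bigl(1-\bq(\alpha_i,\gamma)\bq(\gamma,\alpha_i)\bigr)f .
\end{align*}
By the first formula $E$ preserves $K$, and so does $L$, which commutes with
$D$. Thus $E$ and $L$ act on $M$ with degrees $1$ and $-1$, and
\begin{equation}\label{sl2}
LE-qEL=1-pq^{2n}\quad\text{on }M_n,\qquad
p=\bq(\alpha_i,\beta)\bq(\beta,\alpha_i).
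\end{equation}
Let $0\neq v\in M_n$ with $n$ minimal, so that $Lv=0$. By \eqref{sl2} and
induction on $k$,
\[
LE^{k+1}v=(k+1)_q\,(1-pq^{2n+k})\,E^kv .
\]
By Step II there is a $k$ with $E^kv\ne0=E^{k+1}v$. For this $k$ we get
$pq^{2n+k}=1$.

For $\beta=\alpha_j$ and $v=x_j$, this reads $q_{ij}q_{ji}=q^{-k}$. As $i$
and $j$ are arbitrary, $V$ is of Cartan type.

For general $\beta$ we now have $p=q^a$ with $a=\sum_ja_{ij}\beta_j$, so
$2n+k=-a$. The span of $v,Ev,\dots,E^kv$ is stable under $E$ and $L$, and its
degrees $n,\dots,n+k$ are symmetric under $r\mapsto-a-r$. The quotient of $M$
by this span again satisfies \eqref{sl2}. By induction on the dimension,
$\dim M_r=\dim M_{-a-r}$ for all $r\in\Z$. Since
$s_i(\beta+r\alpha_i)=\beta+(-a-r)\alpha_i$, the series $H_K$ is invariant.
\end{proof}

\begin{teo}\label{rigid}
Let $V$ be positive and $R\subset\Sh(V)$ admissible. The following are
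equivalent:

{\rm(a)} $R$ has polynomial growth.

{\rm(b)} $R$ is integrable and $V$ is of finite Cartan type.

\noindent When they hold, $R$ is a domain and
\begin{equation}\label{hilbert}
H_R=\prod_{\beta\in\Phi^+}(1-t^\beta)^{-1}.
\end{equation}
\end{teo}

\begin{proof}
In both cases $R$ is integrable, by Lemma \ref{growth}. So $V$ is of Cartan
type by Lemma \ref{reflection}, and Lemma \ref{good} (c) applies. In
particular $R$ is a domain. Let $\Psi=\{\beta:m(\beta)\ne0\}$.

Fix $i$. A series in $\Z[t_i^{\pm1}][[t_j:j\ne i]]$ that is congruent to $1$
modulo the $t_j$ is uniquely a convergent product of integral powers of
factors $1-t^\beta$ with $\beta\notin\Z\alpha_i$. The exponents are
determined by induction on $\sum_{j\neq i}\beta_j$, and negative powers of
$t_i$ occur in the factors only if they occur in the series. We apply this to
$(1-t_i)H_R$ and compare with \eqref{product}. By Lemma \ref{reflection} and
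uniqueness,
\begin{equation}\label{permute}
m(\alpha_i)=1,\quad\text{and}\quad
s_i\text{ permutes }\Psi\setminus\{\alpha_i\}\text{ and preserves }m .
\end{equation}
Hence $\Psi\cup-\Psi$ is $W$-stable, $\Phi=\Phi^+\cup-\Phi^+$, and $m=1$ on
$\Phi^+$.

Assume (a). Any $r$ distinct good Lyndon words yield at least $Cn^r$ good
words of length at most $n$, for some $C>0$ and all $n$. So there are only
finitely many good Lyndon words. Then $\Phi$ is finite, and (b) holds.

Assume (b). If $\beta\in\Psi$ is not one of the $\alpha_j$, then
$0<(\beta,\beta)=\sum\beta_i(\beta,\alpha_i)$ gives an $i$ with
$(\beta,\alpha_i)>0$. By \eqref{permute}, $s_i\beta$ is an element of $\Psi$
of smaller total degree. By induction $\Psi=\Phi^+$. This proves
\eqref{hilbert}, and (a) follows because $\Phi^+$ is finite.
\end{proof}

The right side of \eqref{hilbert} does not depend on $R$. We use this twice.

\begin{cor}\label{serre}
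Let $V$ be positive and of finite Cartan type, and let $J\subset T(V)$ be the
ideal generated by the $S_{ij}$, $i\ne j$. Then $\toba(V)=T(V)/J$, and this
algebra is a domain of polynomial growth.
\end{cor}

\begin{proof}
Identify the words with the basis dual to the monomials of $T(V)$. The graded
dual of $T(V)$ is then the quantum shuffle algebra of the transposed matrix
$(q_{ji})$, which is positive and has the same Cartan matrix. The annihilator
$J^\perp$ is a subalgebra because $J$ is a coideal, and it is stable under
the $L_i$ and $D_i$ because $J$ is an ideal. It is graded and contains the
letters, so it is admissible. It does not contain the word $i^{1-a_{ij}}j$,
whose pairing with $S_{ij}$ is $1$.

By Theorem \ref{rigid}, $J^\perp$ has Hilbert series \eqref{hilbert}, and
hence so does $T(V)/J$. Its quotient $\toba(V)$ therefore has polynomial
growth. By Theorem \ref{rigid} again, $\toba(V)$ is a domain with the same
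Hilbert series.
\end{proof}

\begin{cor}\label{generation}
Let $R$ be a diagram as in {\rm(F1)}, with $V$ positive and $\GK R<\infty$.
Then $V$ is of finite Cartan type and $R=\toba(V)$.
\end{cor}

\begin{proof}
View $R$ inside $\Sh(V)$ by (F2). For $N\ge1$ let $Q$ be the subalgebra
generated by $R(1),\dots,R(N)$. It is finitely generated and $\N$-graded, so
it has polynomial growth. It is generated by the Yetter-Drinfeld subcoalgebra
$\bigoplus_{n\le N}R(n)$, so it is a subcoalgebra, and hence stable under the
$L_i$ and $D_i$.

We do not know yet that $Q$ is $\N^\theta$-graded, so we pass to initial
terms. Order $\Z^\theta$ lexicographically. For $0\ne f\in Q(n)$, let
$\ini f$ be the nonzero $\N^\theta$-homogeneous component of $f$ of largest
degree. Let $\ini Q$ be the span of all $\ini f$; then
$\dim(\ini Q)(n)=\dim Q(n)$. The elements $\ini f*\ini h$, $L_i(\ini f)$ and
$D_i(\ini f)$, when nonzero, are the initial terms of $f*h$, $L_if$ and
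$D_if$. Thus $\ini Q$ is admissible.

By Theorem \ref{rigid}, $V$ is of finite Cartan type and $\dim Q(n)$ does not
depend on $N$. For $N=1$ we have $Q=\toba(V)$. Hence $Q=\toba(V)$ for every
$N$.
\end{proof}

\section{The Hopf algebras $U(\D)$}\label{family}

We recall the family introduced in \cite[Section 4]{AS}. For a Cartan matrix,
we write $i\sim j$ if $i$ and $j$ lie in the same connected component of the
Dynkin diagram.

\begin{defi}
Let $\Gamma$ be a free abelian group of finite rank. A \emph{positive datum}
$\D$ for $\Gamma$ consists of
\begin{itemize}
\item a Cartan matrix $(a_{ij})$ of finite type, with the minimal positive
integers $d_i$ such that $d_ia_{ij}=d_ja_{ji}$;
\item a positive real number $q_I\ne1$ for each component $I$;
\item elements $g_i\in\Gamma$ and characters $\chi_i$ of $\Gamma$ such that
the numbers $q_{ij}=\chi_j(g_i)$ satisfy $q_{ii}=q_I^{d_i}$ and
$q_{ij}q_{ji}=q_I^{d_ia_{ij}}$ for $i\in I$ and all $j$;
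\item numbers $\lambda_{ij}\in\{0,1\}$ for $i<j$, $i\not\sim j$, which vanish
unless $\chi_i\chi_j=\varepsilon$ and $g_ig_j\ne1$.
\end{itemize}
Let $V$ be the Yetter-Drinfeld module with basis $x_i\in V_{g_i}$ and action
$h\cdot x_i=\chi_i(h)x_i$. Then $U(\D)$ is the quotient of $T(V)\#\C\Gamma$
by the relations
\begin{align}
S_{ij}&=0, && i\ne j,\ i\sim j,\label{rel1}\\
x_ix_j-q_{ij}x_jx_i&=\lambda_{ij}(1-g_ig_j), && i<j,\ i\not\sim j.
\label{rel2}
\end{align}
\end{defi}

Write $g_\beta=\prod g_i^{\beta_i}$. In $T(V)\#\C\Gamma$ we have
$S_{ij}\in\Pc_{g_\beta}$ for $\beta=\deg S_{ij}$, and the left side of
\eqref{rel2} is $S_{ij}$. So all the relations are skew-primitive, and
$U(\D)$ is a Hopf algebra. Filter it by giving the $x_i$ degree $1$ and
$\Gamma$ degree $0$, and let $\gr'U(\D)$ be the associated graded algebra.
Corollary \ref{serre} gives a surjection
\[
\psi:\toba(V)\#\C\Gamma\to\gr'U(\D).
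\]

\begin{teo}\label{construction}
The map $\psi$ is bijective, and $U(\D)$ is a domain of finite
Gelfand-Kirillov dimension.
\end{teo}

\begin{proof}
We follow the pattern of the usual proof of the triangular decomposition of
$U_q(\mathfrak g)$, see \cite[Chapter 4]{J}. Let $I_1,\dots,I_r$ be the
components, and let $T_m$ be the free algebra on the $x_i$, $i\in I_m$. Let
$\widetilde U$ be the Hopf algebra obtained by imposing only \eqref{rel2}.
For $i\not\sim j$, in either order, its relations read
\[
x_ix_j=q_{ij}x_jx_i+z_{ij},\qquad z_{ij}\in\C(1-g_ig_j),
\]
and $z_{ij}\neq0$ implies $\chi_i\chi_j=\varepsilon$.

\medbreak
{\it Step I. Multiplication
$T_1\otimes\dots\otimes T_r\otimes\C\Gamma\to\widetilde U$ is bijective.}
We apply the diamond lemma \cite{B} to the rules that multiply adjacent group
elements, move group elements to the right, and replace $x_ix_j$ by
$q_{ij}x_jx_i+z_{ij}$ when $i$ lies in a later component than $j$. These
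rules decrease monomials in a length-lexicographic order.

Overlaps with two or more group elements are clearly resolvable. An overlap
$hx_ix_j$ is resolvable since $(\chi_i\chi_j)(h)z_{ij}=z_{ij}$. There remains
$x_ix_jx_k$ with $i,j,k$ in three different components. Its two reductions
differ by
\[
(q_{ij}q_{ik}z_{jk}x_i-x_iz_{jk})+(q_{ij}x_jz_{ik}-q_{jk}z_{ik}x_j)
+(z_{ij}x_k-q_{ik}q_{jk}x_kz_{ij}).
\]
If $z_{ij}\ne0$, then $q_{ki}q_{kj}=1$, hence $q_{ik}q_{jk}=1$ and $z_{ij}$
commutes with $x_k$. So the third bracket vanishes. The same argument, with
the indices permuted, disposes of the other two.

\medbreak
{\it Step II. The Serre elements skew-commute with the other components.}
Fix $m$ and $k\notin I_m$. For homogeneous $u\in T_m$ put
$\delta(u)=x_ku-\bq(\alpha_k,\deg u)\,ux_k$. Then
\begin{equation}\label{delta}
\delta(x_l)=z_{kl},\qquad
\delta(uv)=\delta(u)v+\bq(\alpha_k,\deg u)\,u\,\delta(v).
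\end{equation}
So $\delta$ takes values in $T_m\#\C\Gamma$, which is a Hopf subalgebra of
$\widetilde U$ by Step I.

Let $S=S_{ij}$ with $i\neq j$ in $I_m$, and $\beta=\deg S$. We claim that
$\delta(S)=0$. Both $x_k$ and $S$ are skew-primitive, and
$\bq(\alpha_k,\beta)\bq(\beta,\alpha_k)=1$. Hence the mixed terms of
$\Delta\delta(S)$ cancel, and $\delta(S)\in\Pc_{g_kg_\beta}$. The same then
holds for each component $y$ of $\delta(S)$ in the $\N^\theta$-graded Hopf
algebra $T_m\#\C\Gamma$.

Suppose $y\ne0$. By \eqref{delta}, $y$ has degree
$\gamma=\beta-\alpha_l\ne0$ for some $l$ with $z_{kl}\ne0$. The terms of
bidegree $(\gamma,0)$ in $\Delta y$ show that $y\in T_m$. Those of bidegree
$(0,\gamma)$ then show that $g_\gamma=g_kg_\beta$. Thus $g_kg_l=1$,
contradicting $z_{kl}\ne0$.

\medbreak
{\it Step III. A basis.} Let $J_m$ be the ideal of $T_m$ generated by its
Serre elements. By Step II and \eqref{delta},
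$\delta(J_m)\subset J_m\C\Gamma$. It follows that
\[
\mathcal J=\sum_mT_1\cdots T_{m-1}J_mT_{m+1}\cdots T_r\,\C\Gamma
\]
is a two-sided ideal of $\widetilde U$. Indeed, it is stable under
multiplication by $\Gamma$. After multiplying by $x_k$ on either side, we can
move $x_k$ to its own factor, and the terms created by the maps $\delta$ stay
in $\mathcal J$. Hence $U(\D)=\widetilde U/\mathcal J$.

Choose homogeneous elements of each $T_m$ that give a basis of $T_m/J_m$.
Then the products $b_1\cdots b_rh$, with $b_m$ among the chosen elements and
$h\in\Gamma$, form a basis of $U(\D)$. The same products span
$\toba(V)\#\C\Gamma$. Since $\psi$ is onto, those of degree at most $n$ span
the $n$-th term of the filtration of $U(\D)$. So their classes form a basis
of $\gr'U(\D)$, and $\psi$ is bijective.

\medbreak
{\it Step IV.} The algebra $\toba(V)\#\C\Gamma$ is an iterated skew Laurent
extension of the domain $\toba(V)$. Thus $\gr'U(\D)$ is a domain, and so is
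$U(\D)$. Let $Y=Y^{-1}$ be a finite generating set of $\Gamma$ that contains
$1$ and all $g_ig_j$. A product of at most $n$ elements of
$Y\cup\{x_1,\dots,x_\theta\}$ reduces to a combination of basis elements
$b_1\cdots b_rh$ of degree at most $n$ with $h\in Y^n$. By Corollary
\ref{serre}, their number is bounded by a polynomial in $n$.
\end{proof}

\section{Pointed Hopf algebras with positive braidings}\label{classification}

\begin{teo}[{\cite[Theorem 5.2]{AS}}]\label{main}
Let $A$ be a pointed Hopf algebra whose group $\Gamma=G(A)$ is finitely
generated and abelian, and whose infinitesimal braiding is positive. The
following are equivalent:

{\rm(a)} $A$ is a domain and $\GK A<\infty$.

{\rm(b)} $\Gamma$ is free abelian of finite rank, and $A\simeq U(\D)$ as Hopf
algebras for some positive datum $\D$ for $\Gamma$.
\end{teo}

\begin{proof}
By Theorem \ref{construction}, (b) implies (a). Assume (a). Since $\C\Gamma$
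is a domain, $\Gamma$ is torsion-free, hence free. By (F4) and Corollary
\ref{generation}, the infinitesimal braiding $V$ is of finite Cartan type and
$\gr A=\toba(V)\#\C\Gamma$.

If $a_{ij}\ne0$, then $q_{ii}^{a_{ij}}=q_{jj}^{a_{ji}}$ shows that the
positive numbers $q_{ii}^{1/d_i}$ and $q_{jj}^{1/d_j}$ are equal. So
$q_I:=q_{ii}^{1/d_i}$ depends only on the component $I$ of $i$.

\medbreak
{\it Step I. Each line $\C x_j$ is a Yetter-Drinfeld submodule.} Write
$x_i=\sum_gx_{i,g}$ with $x_{i,g}\in V_g$. From
$\sum_gg\cdot x_j\otimes x_{i,g}=q_{ij}x_j\otimes x_i$ we get
\[
g\cdot x_j=q_{ij}x_j\qquad\text{whenever }x_{i,g}\ne0 .
\]
So the subgroup generated by all $g$ with $V_g\ne0$ acts diagonally in the
basis $(x_j)$. Each of its joint eigenspaces $V'$ is a Yetter-Drinfeld
submodule spanned by some of the $x_j$.

If $x_i,x_j\in V'$ both have a nonzero $g$-component, then
$q_{ii}=q_{ij}=q_{ji}$, so $a_{ij}=2$ and $i=j$. Thus the $x_j$ in $V'$ have
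disjoint supports in $\Gamma$. A nonzero component $x_{j,g}$ lies in their
span, so it equals $x_j$. Hence $\C x_j=V'\cap V_g$, which proves the claim.
We obtain $g_j\in\Gamma$ and characters $\chi_j$ with $q_{ij}=\chi_j(g_i)$.

\medbreak
{\it Step II. Generators and relations.} By (F3), the preimage of $\C x_i$ in
$\Pc_{g_i}(A)$ is an extension of the character $\chi_i$ by the trivial
$\Gamma$-module $\C(1-g_i)$. It splits, because $\Gamma$ is abelian and
$\chi_i(g_i)\ne1$. So $x_i$ lifts to an eigenvector $a_i\in\Pc_{g_i}(A)$ of
weight $\chi_i$, and $x_i\mapsto a_i$ defines a Hopf algebra map
$T(V)\#\C\Gamma\to A$.

Let $i\ne j$. The image $b$ of $S_{ij}$ lies in $\Pc_g(A)$ and has weight
$\chi$, where
\[
g=g_i^{1-a_{ij}}g_j,\qquad \chi=\chi_i^{1-a_{ij}}\chi_j .
\]
If the class of $b$ in $V_g$ were nonzero, we would have
$(g,\chi)=(g_l,\chi_l)$ for some $l$, and
\[
q_{ii}^{a_{il}}=\chi(g_i)\chi_i(g)=q_{ii}^{2-a_{ij}} .
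\]
This forces $l=i$ and $a_{ij}=0$. Then $g_j=1$, contradicting $q_{jj}\ne1$.
Hence $b=\lambda_{ij}(1-g)$ for some scalar $\lambda_{ij}$, which we take to
be $0$ if $b=0$.

Suppose $b\ne0$. Then $g\ne1$ and $\chi=\varepsilon$, so
\[
1=\chi(g)=q_{ii}^{1-a_{ij}}q_{jj}.
\]
If $i\sim j$, the right side is a power of $q_I$ with positive exponent,
which is impossible. So \eqref{rel1} holds in $A$, and $\lambda_{ij}\neq0$
implies $i\not\sim j$, $g_ig_j\ne1$, $\chi_i\chi_j=\varepsilon$ and
$q_{jj}=q_{ii}^{-1}$.

If $\lambda_{ij}$ and $\lambda_{ik}$ are both nonzero, then $\chi_j=\chi_k$
and $q_{jj}=q_{kk}$. So $q_{jk}q_{kj}=q_{jj}^2$, and $j=k$. The unordered
pairs $\{i,j\}$ with $\lambda_{ij}\ne0$ are therefore disjoint. Rescaling one
$a_i$, and the corresponding $x_i$, in each pair, we arrange that
$\lambda_{ij}\in\{0,1\}$ for $i<j$. This gives a positive datum $\D$ and a
Hopf algebra map $\varphi:U(\D)\to A$.

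\medbreak
{\it Step III.} The map $\varphi$ takes the filtration of $U(\D)$ into the
coradical filtration of $A$. The composition
\[
\toba(V)\#\C\Gamma\xrightarrow{\ \psi\ }\gr'U(\D)
\xrightarrow{\ \gr\varphi\ }\gr A=\toba(V)\#\C\Gamma
\]
fixes $V$ and $\Gamma$, so it is the identity. Since $\psi$ is onto,
$\gr\varphi$ is bijective, and hence so is $\varphi$.
\end{proof}

\begin{obs}
The argument also proves the extension in \cite{AA}, where the field is
algebraically closed of characteristic $0$, the braiding is generic, and the
$q_I$ are only required not to be roots of $1$. We used positivity in two
places: in Theorem \ref{rigid}, through Lemma \ref{good} (c), and in the
choice of $q_I$. Here are the replacements.

\medbreak
(i). Let $V$ be generic and $R$ integrable. Lemma \ref{good} (b) gives
$H_R=\prod_\ell h_\ell(t^{\deg\ell})$, where $\ell$ runs over the good Lyndon
words and $h_\ell(z)=\sum_{\ell^n\text{ good}}z^n$; compare \cite{GH}. Call
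$\ell$ \emph{regular} if $q_\ell$ is not a root of $1$. In that case
$h_\ell=(1-z)^{-1}$ by Lemma \ref{leading}. Now take \eqref{product} as the
definition of integers $m(\beta)$. Then $m(\beta)$ counts the good Lyndon
words of degree $\beta$, unless $\beta$ is a proper multiple of the degree of
a non-regular one.

The proof of \eqref{permute}, and the proof that (b) implies \eqref{hilbert},
do not use the sign of $m$ and remain valid. The elements of $\Phi^+$ are
indivisible in $\Z^\theta$, and $\bq(\beta,\beta)$ is $W$-invariant. So each
element of $\Phi^+$ is the degree of a good Lyndon word, and all good Lyndon
words of such degrees are regular. Polynomial growth therefore forces $\Phi$
to be finite, as before.

In finite type, a shortest good Lyndon word of degree $\beta\notin\Phi^+$
would give $m(\beta)>0$, contrary to \eqref{hilbert}. Thus all good Lyndon
words are regular, and $R$ is a domain by Lemmas \ref{leading} and \ref{good}
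(a). This proves Theorem \ref{rigid} for generic $V$.

\medbreak
(ii). A connected Dynkin diagram $I$ of finite type has at most one multiple
edge. The equation $q_{ii}^{a_{ij}}=q_{jj}^{a_{ji}}$ gives $q_{ii}=q_{jj}$
along a simple edge, and $q_{jj}=q_{ii}^{d_j}$ along a multiple edge with
$d_i=1$. So we can take $q_I=q_{ii}$ for any $i\in I$ with $d_i=1$.
\end{obs}

\begin{thebibliography}{AS2}

\bibitem[AA]{AA} N. Andruskiewitsch and I. Angiono, \emph{On Nichols algebras
with generic braiding}, in: Modules and Comodules, Birkh\"auser, 2008,
47--64; arXiv:math/0703924.

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{A
characterization of quantum groups}, J. Reine Angew. Math. \textbf{577}
(2004), 81--104.

\bibitem[AS2]{AS2} N. Andruskiewitsch and H.-J. Schneider, \emph{Pointed Hopf
algebras}, in: New Directions in Hopf Algebras, MSRI Publ. 43, Cambridge
Univ. Press, 2002, 1--68.

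\bibitem[B]{B} G. Bergman, \emph{The diamond lemma for ring theory}, Adv.
Math. \textbf{29} (1978), 178--218.

\bibitem[GH]{GH} M. Gra\~na and I. Heckenberger, \emph{On a factorization of
graded Hopf algebras using Lyndon words}, J. Algebra \textbf{314} (2007),
324--343.

\bibitem[H]{H} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra
of diagonal type}, Invent. Math. \textbf{164} (2006), 175--188.

\bibitem[HS]{HS} I. Heckenberger and H.-J. Schneider, \emph{Hopf Algebras and
Root Systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem[J]{J} J. C. Jantzen, \emph{Lectures on Quantum Groups}, Grad. Stud.
Math. 6, Amer. Math. Soc., 1996.

\bibitem[Kh]{Kh} V. Kharchenko, \emph{A quantum analog of the
Poincar\'e--Birkhoff--Witt theorem}, Algebra and Logic \textbf{38} (1999),
259--276.

\bibitem[KL]{KL} G. Krause and T. Lenagan, \emph{Growth of Algebras and
Gelfand-Kirillov Dimension}, revised edition, Grad. Stud. Math. 22, Amer.
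Math. Soc., 2000.

\bibitem[LR]{LR} P. Lalonde and A. Ram, \emph{Standard Lyndon bases of Lie
algebras and enveloping algebras}, Trans. Amer. Math. Soc. \textbf{347}
(1995), 1821--1830.

\bibitem[Le]{Le} B. Leclerc, \emph{Dual canonical bases, quantum shuffles and
$q$-characters}, Math. Z. \textbf{246} (2004), 691--732.

\bibitem[L]{L} G. Lusztig, \emph{Introduction to Quantum Groups},
Birkh\"auser, 1993.

\bibitem[M]{M} S. Montgomery, \emph{Hopf Algebras and Their Actions on
Rings}, CBMS 82, Amer. Math. Soc., 1993.

\bibitem[Ra]{Ra} D. Radford, \emph{A natural ring basis for the shuffle
algebra and an application to group schemes}, J. Algebra \textbf{58} (1979),
432--454.

\bibitem[Re]{Re} C. Reutenauer, \emph{Free Lie Algebras}, Oxford Univ. Press,
1993.

\bibitem[Ro]{Ro} M. Rosso, \emph{Quantum groups and quantum shuffles},
Invent. Math. \textbf{133} (1998), 399--416.

\bibitem[Se]{Se} J.-P. Serre, \emph{Alg\`ebres de Lie semi-simples
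complexes}, Benjamin, 1966.

\end{thebibliography}

\end{document}
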